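\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\artanh}{artanh}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{\bf The Quantum Interference Computer: the exact noise threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Shiekh proposed that errors be flagged by checksums and removed by a final interference. We find exactly how much noise this mechanism can bear. Suppose each wire carries a bit with bias $\lambda$ in its best basis and each gate touches at most $D\ge5$ wires. If $(D-1)\lambda>1$, classical parity checks let the machine solve every problem in NP. If $(D-1)\lambda<1$, it can be simulated classically in polynomial time, whatever quantum gates and codes it uses. A second threshold, for the full power of the noiseless machine, lies at error probability $\frac12-\Theta(1/D)$.
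\end{abstract}

\section{Introduction: Computing with noise}

The state of a qubit is a point of the closed unit ball $B\subset\mathbb R^3$,
\begin{equation}
\rho(r)=\tfrac12(I+r\cdot\sigma),\qquad r\in B,
\end{equation}
where $\sigma=(X,Y,Z)$ are the Pauli matrices. A classical bit uses one diameter of this ball, while a quantum computation uses all of it. Noise shrinks the ball, and the gates of a computer must restore what is lost.

A machine that may discard the faulty parts of a superposition has an easier task than one that must repair them. It still has a limit, because its checks are computed over the same noisy wires as everything else. This paper finds that limit. For searching, it depends only on the diameter that shrinks least, and entangling gates cannot improve it.

\subsection{The discrete nature of qubit noise}

Let each wire independently undergo the channel
\begin{equation}\label{noise}
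{\cal N}(\rho)=p_0\rho+p_1Z\rho Z+p_2X\rho X+p_3Y\rho Y,
\qquad p_0\ge p_1\ge p_2\ge p_3 .
\end{equation}
The ordering costs nothing, since unitaries at the ends of a wire can permute the four probabilities at will. We have ${\cal N}(\rho(r))=\rho(Tr)$, where $T$ is a diagonal matrix of norm
\begin{equation}
\lambda=p_0+p_1-p_2-p_3 .
\end{equation}
A bit sent in the $Z$ basis is flipped with probability $(1-\lambda)/2$. For depolarizing noise, which replaces the qubit by $I/2$ with probability $p$, we have $\lambda=1-p$ and $p_0=1-3p/4$.

\subsection{The restrictions of wiring}

A {\it circuit} is an acyclic network of perfect gates joined by noisy one-qubit wires. Each gate touches at most $D$ wires, inputs and outputs together. It may perform any quantum operation, including preparation and measurement, and it writes a classical {\it record}. One possible record is the flag `invalid'. Records are free of noise, but other gates cannot read them, so everything that passes between gates goes by wire.

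The noise and $D$ are fixed while the circuit grows. Matrix entries are given exactly, in a fixed algebraic number field.

\section{A review of interference and error detection}

The interference computer of Shiekh and Long \cite{Shiekh1,Long} divides a state between two arms and reverses the sign of the unwanted components in one of them. Adding the arms gives
\begin{equation}\label{filter}
\tfrac12\big(|{\rm valid}\rangle+|{\rm invalid}\rangle\big)
+\tfrac12\big(|{\rm valid}\rangle-|{\rm invalid}\rangle\big)=|{\rm valid}\rangle .
\end{equation}
In \cite{Shiekh2} it is suggested that components which fail a checksum be removed in this way at the end of the calculation. No noise model or bound is given there.

The map (\ref{filter}) is a projection and, contrary to \cite{Shiekh2}, is not unitary. In ordinary quantum mechanics it succeeds only with the {\it acceptance probability}, the chance that no flag is raised, which may be exponentially small. We grant this one step free of cost and error, as the proposal does, without claiming that it can be built.

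The {\it machine} is therefore a randomized polynomial-time classical computer that may submit any circuit with non-zero acceptance probability and receive its records, conditioned on no flag being raised. The checksums and the test for a solution must be computed within the noisy circuit. Such conditioning is called postselection, and without noise it solves every problem in the counting class PP \cite{Aaronson}.

Up to a constant factor, any completely positive map can be the valid branch of a gate. This makes (\ref{noise}) more general than it looks. Every qubit channel with no pure output state takes the form (\ref{noise}) after invertible maps $\rho\mapsto A\rho A^\dagger$ are applied at its two ends \cite[Ch.~2]{AS}, \cite{KR}. The gates can absorb these maps or their inverses, so the results below cover all such channels.

Error detection by postselection is known to tolerate weak noise, from the work of Knill, Reichardt, and Aliferis, Gottesman and Preskill \cite{Knill,Reichardt,AGP}. Fujii \cite{Fujii} derived a tolerable rate of $2.84\%$ in a model with noisy gates, and Fujii and Tamate \cite{FT} used postselection to study the boundary of classical simulability for commuting circuits. Harley, Witteveen and Malz \cite{HWM} allowed the postselection itself to be noisy. For lattice tensor networks they found a PP-hard regime and a classically easy one, with a gap between them.

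Efficient algorithms are also known for networks close to a trivial one \cite{Regts,CLV,Midha}. Nelson et al.\ \cite{Nelson} give one for the marginals of geometrically local unital circuits beyond a constant depth, which they determine up to a logarithmic factor. None of these works gives an exact threshold for arbitrary gates.

Exact thresholds are known for classical two-spin systems, where algorithms based on Weitz's method \cite{Weitz,SST} meet the hardness results of Sly and Sun and of Galanis, \v Stefankovi\v c and Vigoda \cite{SS,GSV}. We use that hardness as it stands. Those algorithms depend on fixing spins one at a time, which fails at a gate that acts on its wires in an entangled basis. Our main new step, Lemma~\ref{wire}, handles such gates with no loss in the constant.

\section{Error correction}

\begin{theorem}\label{search}
Let $D\ge5$.
\begin{enumerate}
\item[(a)] If $(D-1)\lambda>1$, the machine solves every problem in {\rm NP}. Its gates need only draw random bits, copy them and check parities.
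\item[(b)] If $(D-1)\lambda<1$, the conditioned records of any circuit can be sampled classically, within total variation distance $\gamma$, in time polynomial in the length of the circuit's description and in $\log(1/\gamma)$. The machine then solves only the problems in {\rm BPP}.
\end{enumerate}
For $D=3,4$, part (a) holds as stated and part (b) holds for $\lambda<1/4$.
\end{theorem}

With $D=6$, enough for a Toffoli gate, the threshold for depolarizing noise is thus exactly $80\%$, unless ${\rm NP}\subseteq{\rm BPP}$. The proof also settles a question about ordinary noisy circuits, with no interference step.

\begin{corollary}\label{ordinary}
Let $D\ge5$, and consider the probability that a given set of gates write given records. If $(D-1)\lambda<1$, a randomized algorithm estimates it to relative error $\gamma$ in time polynomial in the circuit's description and in $1/\gamma$, for any depth and geometry. If $(D-1)\lambda>1$, there is no such algorithm unless ${\rm NP}={\rm RP}$.
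\end{corollary}

A classical checksum does not see phase errors. Protecting the whole quantum calculation takes quantum checksums and better wires.

\begin{theorem}\label{full}
There is an absolute constant $C$ such that, for every $D\ge3$:
\begin{enumerate}
\item[(a)] If $p_0\ge\frac12+\frac CD$, the machine solves every problem in {\rm PP}.
\item[(b)] If $p_0<\frac12+\frac1{4D-6}$, everything it solves lies in ${\rm BPP}^{\rm NP}$.
\end{enumerate}
\end{theorem}

The machine can call its own solutions as subroutines, and a PP oracle can compute the output probabilities of any circuit. For depolarizing noise and $D\ge5$, the class of problems it solves is therefore exactly as follows.
\[
\begin{array}{c|c}
\mbox{noise} & \mbox{power}\\ \hline
\rule{0pt}{12pt} p\le\frac23-\frac{4C}{3D} & {\rm BPP}^{\rm PP},\mbox{ as without noise}\\[4pt]
\frac23-\frac{2}{6D-9}<p<1-\frac1{D-1} & {\rm BPP}^{\rm NP}\\[4pt]
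p>1-\frac1{D-1} & {\rm BPP}
\end{array}
\]

\subsection{The reach of the classical checksum}

We first prove Theorem~\ref{search}(a). We may assume $\lambda<1$, since the gates can add flips of their own. For a graph of maximum degree at most $D$, put
\begin{equation}\label{ising}
{\cal Z}=\sum_{y\in\{0,1\}^V}\ \prod_{uv\ {\rm an\ edge}}w(y_u,y_v),\qquad
w(y,y')=\begin{cases}(1+\lambda)/2,&y\ne y',\\ (1-\lambda)/2,&y=y'.\end{cases}
\end{equation}
This is the antiferromagnetic Ising model in zero field, whose non-uniqueness region on the $D$-regular tree is $(D-1)\lambda>1$. In that region, for $D\ge3$, there is a randomized polynomial-time reduction from an NP-hard problem to estimating ${\cal Z}$ within a constant factor on $D$-regular graphs \cite[Theorem~2 and its proof]{SS}.

Order the vertices, make each one a gate, and run a wire along each edge from the earlier end to the later. Gate $v$ draws a uniform bit $y_v$ and sends it on all its output wires. It checks that every bit it receives has odd parity with $y_v$. If so it records $y_v$, and otherwise it raises the flag.

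Given $y$, the checks pass independently, with probabilities $w(y_u,y_v)$. The acceptance probability is thus $2^{-|V|}{\cal Z}$, and the conditioned records are an exact sample from the distribution defined by (\ref{ising}).

Let ${\cal Z}_j$ be the sum with only the first $j$ edges present, so that ${\cal Z}_0=2^{|V|}$. The ratio ${\cal Z}_j/{\cal Z}_{j-1}$ is the mean of the $j$th factor $w$ in the model with $j-1$ edges. That factor lies between two positive constants, so polynomially many samples give every ratio, and hence ${\cal Z}$, to inverse polynomial relative error. This proves Theorem~\ref{search}(a) and the second half of Corollary~\ref{ordinary}.

\subsection{The passage through one wire}

Fix $0<\ell\le1/4$; later it will be taken a little above $\lambda$. For a function $K(r,s)$ on $B\times B$ that is affine in each argument, define
\begin{equation}
[K]=K(0,0)+\ell\sum_{a=1}^3\frac{\partial^2K}{\partial r_a\,\partial s_a}.
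\end{equation}
This operation will describe joining two loose ends by a noisy wire.

A {\it decomposition} of the wire is a finitely supported random pair $(r,s)\in B\times B$ with
\begin{equation}\label{dec}
\E\,r=\E\,s=0,\qquad \E\,r_as_b=\ell\,\delta_{ab}.
\end{equation}
For every decomposition, $[K]=\E\,K(r,s)$. A subset of $B$ {\it carries the wire} if some decomposition has all its values of $r$ in that subset. For example, if $x$ is uniform on the six vectors $\pm e_1,\pm e_2,\pm e_3$, then
\begin{equation}\label{six}
(r,s)=(3\ell x,\,x)
\end{equation}
is a decomposition, so the closed ball of radius $3\ell$ carries the wire.

A classical wire would need only the radius $\ell$. To avoid losing this factor of three, we shall fit the decomposition to the functions being compared. The first lemma supplies the decompositions required.

\begin{lemma}\label{cap}
Let $\ell<t\le3\ell$, let $n$ be a unit vector, and define $z$ by
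\begin{equation}\label{zdef}
\artanh z=2\artanh\ell-\artanh t .
\end{equation}
The union of the cap $\{r\in B:n\cdot r\le z\}$ and the open ball $\{|r|<t\}$ carries the wire.
\end{lemma}

\begin{proof}
Rotate so that $n=e_3$. Note that $z<\ell$, and take $u$ with $\ell<u<t$. Suppose that $\alpha,\beta$ are probability distributions on the three heights $-1,z,u$, with means $\ell$ and $-\ell$ respectively, and that
\begin{equation}\label{need}
P:=(1-z^2)\,\alpha_z\beta_z\ge4\ell^2 .
\end{equation}
Choose the height $j$ with probability $(\alpha_j+\beta_j)/2$ and set
\[
r_3=j,\qquad s_3=\frac{\alpha_j-\beta_j}{\alpha_j+\beta_j}.
\]
If $j\ne z$, the other components are zero. If $j=z$, draw $\xi$ uniformly from $\pm e_1,\pm e_2$ and give $r$ and $s$ the transverse parts
\[
r_\perp=\frac{2\ell}{\sqrt P}\sqrt{1-z^2}\;\xi,\qquad s_\perp=\sqrt{1-s_3^2}\;\xi .
\]
By (\ref{need}), $r$ lies in the stated set, and $s\in B$. Direct calculation gives $\E\,r_3=\E\,s_3=0$ and
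\[
\E\,r_3s_3=\tfrac12\sum_j j(\alpha_j-\beta_j)=\ell,\qquad
\E\,r_1s_1=\E\,r_2s_2=\tfrac12\,\frac{2\ell}{\sqrt P}\sqrt{(1-z^2)\alpha_z\beta_z}=\ell .
\]
The remaining moments in (\ref{dec}) vanish by the symmetry of $\xi$.

It remains to find $\alpha$ and $\beta$. Support $\alpha$ on $\{z,u\}$, so that $\alpha_z=(u-\ell)/(u-z)$. Since $4\ell^2\le1/4$, it is enough by continuity to show that $P>1/4$ at $u=t$.

{\it Case $z\ge-\ell$.} Support $\beta$ on $\{-1,z\}$, so that $\beta_z=(1-\ell)/(1+z)$. With $\phi(y)=(1+y)/(1-y)$ we get
\[
P=\frac{(1-z)(1-\ell)(t-\ell)}{t-z}=(1-\ell)^2\,\frac{\phi(t)-\phi(\ell)}{\phi(t)-\phi(z)} .
\]
By (\ref{zdef}), $\phi(t)=\kappa\phi(\ell)$ and $\phi(z)=\phi(\ell)/\kappa$ for some $\kappa>1$. Hence $P=(1-\ell)^2\kappa/(\kappa+1)>9/32>1/4$.

{\it Case $z<-\ell$.} Support $\beta$ on $\{z,u\}$, so that $\beta_z=(u+\ell)/(u-z)$. Here (\ref{zdef}) gives
\[
t>\tanh(3\artanh\ell)=\frac{3\ell+\ell^3}{1+3\ell^2}>\frac52\,\ell .
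\]
It also gives $|z|=(t-a)/(1-ta)$ with $a=2\ell/(1+\ell^2)$. We have $a\ge32\ell/17\ge32t/51$ and $ta\le\frac34\cdot\frac8{17}=\frac6{17}$. So $|z|\le19t/33<3t/5\le9/20$, and
\[
P=(1-z^2)\,\frac{t^2-\ell^2}{(t-z)^2}\ge\frac{319}{400}\cdot\frac{21}{64}>\frac14 . \qedhere
\]
\end{proof}

We also need an inequality from the theory of Birkhoff and Hopf \cite{Birkhoff,Hopf}, whose use for quantum channels is developed in \cite{RKW}. Regard the interior of $B$ as the Klein model of hyperbolic space. The distance $d_H(r,r')$ is half the logarithm of the cross-ratio of $r,r'$ with the ends of their chord, and $d_H(0,r)=\artanh|r|$. Let $g$ be a ratio of affine functions, with denominator positive on $B$, whose values on $B$ differ by at most $\varepsilon$. Then
\begin{equation}\label{hopf}
|g(r)-g(r')|\le\varepsilon\tanh\big(d_H(r,r')/2\big).
\end{equation}
Indeed, $g$ is either constant on the chord or maps it onto an interval, preserving cross-ratios. Rescale that interval to $[-1,1]$. The two values then have inverse hyperbolic tangents differing by $d_H(r,r')$, and so differ by at most $2\tanh(d_H(r,r')/2)$.

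\begin{lemma}\label{wire}
Let $H,K,H',K'$ be functions on $B\times B$, affine in each argument, with $K,K'>0$. Put $F=H/K$ and $F'=H'/K'$. Suppose that for all $r,r',s,s'\in B$,
\begin{gather*}
|F(r,s)-F(r',s)|\le\varepsilon,\qquad |F'(r,s)-F'(r',s)|\le\varepsilon,\\
F(r,s)-F'(r,s')\le\Delta .
\end{gather*}
Then
\begin{equation}
\frac{[H]}{[K]}-\frac{[H']}{[K']}\le\Delta+\ell\varepsilon .
\end{equation}
\end{lemma}

\begin{proof}
Write $Q=[H]/[K]$ and $Q'=[H']/[K']$, and define the closed sets
\[
W=\{r\in B:\max_sF(r,s)\ge Q\},\qquad W'=\{r\in B:\min_sF'(r,s)\le Q'\}.
\]
For any decomposition, $Q=\E(KF)/\E K$ is a weighted average of values of $F$. So $W$ meets every set that carries the wire, and the same is true of $W'$. Let $t$ and $t'$ be the least Euclidean norms of points of $W$ and $W'$. By (\ref{six}), both are at most $3\ell$. Replacing $(F,F')$ by $(-F',-F)$ preserves the statement and exchanges $W$ with $W'$, so we may assume $t'\le t$.

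Suppose that $Q-Q'>\Delta+\ell\varepsilon$. Choose $r'$ of norm $t'$ and $s'$ with $F'(r',s')\le Q'$, and put
\[
g(r)=F'(r,s'),\qquad G=\{r\in B:g(r)\le Q'+\ell\varepsilon\}.
\]
For $r\in G$ and every $s$ we have $F(r,s)\le g(r)+\Delta<Q$. Thus $G$ is disjoint from $W$, and in particular $G\ne B$. By (\ref{hopf}), $G$ contains the hyperbolic ball of radius $2\artanh\ell$ about $r'$. Being defined by one affine inequality, $G$ is therefore a cap $\{r\in B:n\cdot r\le z_0\}$ with $|n|=1$ and $|z_0|<1$.

Consider the signed hyperbolic distance to the plane $n\cdot r=z_0$, taken positive inside $G$. It is at least $2\artanh\ell$ at $r'$, and it equals $\artanh z_0$ at the origin. The triangle inequality gives
\[
\artanh z_0\ge2\artanh\ell-\artanh t'\ge2\artanh\ell-\artanh t .
\]
Hence $B\setminus W$ contains the cap $\{n\cdot r\le z\}$, with $z$ given by (\ref{zdef}). It also contains the open ball $\{|r|<t\}$.

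If $t\le\ell$, then $z\ge t$, and the cap contains every point of norm $t$, although one of these lies in $W$. If $t>\ell$, then $B\setminus W$ carries the wire by Lemma~\ref{cap}, although it does not meet $W$. Either case is a contradiction.
\end{proof}

\subsection{The bounded influence of a gate}

A {\it network} is a directed graph without loops, possibly with parallel wires, in which at most $D$ wires meet each vertex. Each vertex $v$ has a {\it weight} $f_v$, which takes one argument in $B$ for each of its wires, is affine in each, and is strictly positive.

Give each wire $e$ a label $x_e\in\{\pm e_1,\pm e_2,\pm e_3\}$, and supply the argument $3\ell x_e$ at its tail and $x_e$ at its head. This defines a distribution on labels,
\begin{equation}\label{mu}
\mu(x)\ \propto\ \prod_v f_v(x).
\end{equation}

\begin{lemma}\label{influence}
Suppose $(D-1)\ell<1$, and put $c=1/(1-(D-1)\ell)$. Let $h(x)=\sum_eh_e(x_e)$, where $0\le h_e\le1$. If the weight at a vertex with $d$ wires is replaced by any other weight, the mean of $h$ under (\ref{mu}) changes by at most $dc$.
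\end{lemma}

\begin{proof}
We use induction on the number of wires, over all networks at once. If $d=0$ the distribution does not change. Otherwise let $v$ be the vertex, $f_v$ and $f_v'$ its two weights, and $e$ a wire joining $v$ to some vertex $u$.

Cut $e$, and fix the freed arguments to be $r\in B$ at $u$ and $s\in B$ at $v$. The result is a network with fewer wires. Let $K(r,s)$ be its product of weights summed over all labels, and let $H(r,s)$ be the same sum with the extra factor $h-h_e$. Define $K'$ and $H'$ in the same way using $f'_v$. These four functions are affine in each argument, and $F=H/K$ and $F'=H'/K'$ are means of $h-h_e$ in the cut network.

Changing $r$ changes only the weight at $u$, which now has at most $D-1$ wires. Passing from $F(r,s)$ to $F'(r,s')$ changes only the weight at $v$, which now has $d-1$ wires. By induction, Lemma~\ref{wire} applies with $\varepsilon=(D-1)c$ and $\Delta=(d-1)c$, and it also applies with $F$ and $F'$ exchanged.

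Whichever way $e$ points, averaging over its label is a decomposition of the wire. The two means of $h-h_e$ in the uncut network are therefore $[H]/[K]$ and $[H']/[K']$. The mean of $h_e$ changes by at most $1$, so the total change is at most
\[
(d-1)c+\ell(D-1)c+1=dc. \qedhere
\]
\end{proof}

\subsection{The classical simulation}

We now prove Theorem~\ref{search}(b). In every case claimed, $\lambda<\min\{1/4,1/(D-1)\}$. Choose a rational $\ell$ strictly between these two numbers, and a rational $\theta\in(0,1)$ with $\theta^2\ell\ge\lambda$. Summing over the six labels, we have for every operator $\omega$ on a qubit
\begin{equation}\label{mp}
{\cal N}(\omega)=\frac16\sum_x\tr\big[(I+3\theta\ell\,x\cdot\sigma)\,\omega\big]\ \rho\Big(\frac{Tx}{\theta\ell}\Big).
\end{equation}
Let ${\cal G}_{v,o}$ be the completely positive map performed by gate $v$ when it writes the record $o$. With one argument $s_i$ for each input and one argument $r_j$ for each output, define
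\[
f_{v,o}=\tr\Big[\bigotimes_j(I+\theta\,r_j\cdot\sigma)\ \,{\cal G}_{v,o}\Big(\bigotimes_i\rho\Big(\frac{Ts_i}{\theta\ell}\Big)\Big)\Big],
\qquad f_v=\sum_{o\ {\rm valid}}f_{v,o}.
\]
Insert (\ref{mp}) on each of the $m$ wires. The probability of the records $(o_v)$ becomes $6^{-m}\sum_x\prod_vf_{v,o_v}(x)$.

Each $f_{v,o}$ is affine in each argument, and is non-negative when all its arguments lie in the larger ball $\theta^{-1}B$. Changing one argument within $B$ therefore changes $f_v$ by a factor of at most $(1+\theta)/(1-\theta)$. So either some $f_v$ vanishes identically, and the acceptance probability is zero, or all the $f_v$ are strictly positive and form a network.

It is enough to sample $x$ from (\ref{mu}), and then to draw each record independently with probability $f_{v,o}(x)/f_v(x)$. Note that each value of a label has probability at least
\[
b=\frac16\Big(\frac{1-\theta}{1+\theta}\Big)^2
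\]
whatever other labels are fixed.

We sample by Glauber dynamics, which repeatedly picks a random wire and redraws its label given the rest. Its running time is controlled by the following form of spectral independence \cite{ALO}, due to Feng, Guo, Yin and Zhang \cite[Corollary~1.4]{FGYZ}.

\begin{quote}
Let $\mu$ be a distribution on $m$ variables with finite range. With $k$ of them fixed, let $\Psi(e,e')$ be the largest total variation distance between the marginals of a free variable $e'$ given two values of another free variable $e$. Suppose there are $\Gamma$ and $\eta<1$ such that $\sum_{e'\ne e}\Psi(e,e')\le\min\{\Gamma,\eta(m-k-1)\}$ for every feasible fixing with $k\le m-2$ and every free $e$. Then the dynamics is within distance $\gamma$ of $\mu$ after
\[
m^{1+2\Gamma}(1-\eta)^{-2-2\Gamma}\log\frac1{\gamma\,\mu_{\min}}
\]
steps, where $\mu_{\min}$ is the least non-zero probability.
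\end{quote}

Fixing a label removes its wire and leaves a network. Two values of $x_e$ give networks that differ only in the weights at the two ends of $e$, each of which has at most $D-1$ wires left. For every other free wire $e'$, let $h_{e'}$ indicate the labels that are more likely in the first network than in the second. The difference between the two means of $h$ is then the sum of the total variation distances. By two uses of Lemma~\ref{influence}, it is at most $2(D-1)c$.

There are fifteen pairs of values of $x_e$, so we may take $\Gamma=30(D-1)c$. We may also take $\eta=1-b$, and $\mu_{\min}\ge b^m$. The number of steps is thus polynomial, which proves Theorem~\ref{search}(b).

For Corollary~\ref{ordinary}, declare invalid every record that disagrees with those given. The required probability is the acceptance probability. If it is not zero, it equals $6^{-m}\prod_vf_v(x)/\mu(x)$ for any fixed $x$. Now $\mu(x)$ is a product of $m$ conditional probabilities, each at least $b$. Each is a marginal in a smaller network, and so can be estimated to relative error $O(\gamma/m)$ by the sampler. This completes the proof of the corollary.

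\subsection{The reach of the quantum checksum}

We turn to Theorem~\ref{full}(a). The value $p_0=1/2$ is familiar from entanglement purification \cite{Bennett}; the issue here is how closely gates of a given size can approach it. The first step is the random coding bound for undetected errors \cite{ABKL}.

Encode one qubit in $n$ wires with a uniformly random stabilizer code. The receiving gate measures the $n-1$ checks, raises the flag if any fails, and otherwise decodes. A fixed Pauli error other than the identity passes all the checks with probability
\[
\frac{2^{n+1}-1}{4^n-1}\le2^{1-n}.
\]
So for some code the undetected errors have total probability at most $2^{1-n}$, whereas no error at all has probability $p_0^n$. Each undetected error acts as a Pauli operator on the encoded qubit. Up to a constant factor, the valid branch is thus a known Pauli channel with error probability
\begin{equation}\label{nu}
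\nu\le2\,(2p_0)^{-n}.
\end{equation}

We next use the main theorem of \cite{HWM}, with bond dimension two. Let $|\Phi\rangle$ consist of a pair $|00\rangle+|11\rangle$ on each edge of a finite square lattice. There is a constant $\delta\in(0,1)$ for which the following task is PP-hard. One is given a map $A_v$ on the qubits at each site $v$, with all singular values in $[\delta,1]$, and a bounded observable on a constant number of sites. One must estimate its mean, to constant accuracy, in the normalized state proportional to $\bigotimes_vA_v|\Phi\rangle$.

Put $C=8\ln(40/\delta^2)$ and $n=\lfloor D/4\rfloor$. The hypothesis forces $D\ge2C$, so $n\ge D/8$. It also gives $\ln(2p_0)\ge p_0-\frac12\ge C/D$. By (\ref{nu}), $\nu\le\delta^2/20$. We can therefore build circuits whose gates touch four encoded wires, each with this small error.

The observable is a fixed linear combination of products of single-site operators $\Pi$ with $I/4\le\Pi\le3I/4$, since these span all Hermitian operators. It thus suffices to sample the outcomes of measurements $\{\Pi,I-\Pi\}$ at the sites concerned. Their probabilities are proportional to
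\begin{equation}\label{peps}
\langle\Phi|\bigotimes_vM_v|\Phi\rangle ,
\end{equation}
where $M_v$ is $A_v^\dagger\Pi A_v$ or $A_v^\dagger(I-\Pi)A_v$ at a measured site, and $A_v^\dagger A_v$ elsewhere. In every case $\delta^2I/4\le M_v\le I$.

Direct the edges upward and to the right. As in \cite{Schuch}, a positive operator $M=\sum_k|m_k\rangle\langle m_k|$ at a site defines a completely positive map, by reading each $\langle m_k|$ as a Kraus operator from the incoming to the outgoing wires. On perfect wires these maps compose to give (\ref{peps}).

The noise on the incoming wires, of which there are at most two, replaces $M$ by ${\cal R}(M)$ for a known Pauli channel ${\cal R}$. In the norm induced by the operator norm, $\|{\cal R}-{\rm id}\|\le4\nu$. Hence
\[
\|{\cal R}^{-1}-{\rm id}\|\le\frac{4\nu}{1-4\nu}\le\frac{\delta^2}4 ,
\]
and ${\cal R}^{-1}(M_v)$ is still positive semidefinite. Use these operators, scaled by a common constant, as the valid branches of the gates. The remaining noise then cancels exactly, and the conditioned records follow (\ref{peps}). This proves Theorem~\ref{full}(a).

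\subsection{The restrictions on any checksum}

For Theorem~\ref{full}(b) we adapt the simulations by percolation and by separability of \cite{AB,HN}. The additional point is that interference cannot give much extra weight to the branches in which many wires remain quantum.

Suppose first that $p_0>1/2$. Let ${\cal M}_1,{\cal M}_2,{\cal M}_3$ be the channels that measure $Z,X,Y$ and pass on the eigenstate found. Then
\[
{\cal N}=(2p_0-1)\,{\rm id}+{\cal N}_0,\qquad {\cal N}_0=\sum_{i=1}^32p_i\,{\cal M}_i .
\]
Expand the acceptance probability over these two terms on every wire. Call a wire {\it open} if it takes the first term and {\it closed} if it takes the second.

The map ${\cal N}_0-(1-p_0)\,{\rm id}$ is completely positive. Closing an open wire therefore leaves at least $(1-p_0)/(2p_0-1)$ times the weight of the configuration. Given acceptance, and given which other wires are open, a wire is thus open with probability at most
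\[
q=\frac{2p_0-1}{p_0}.
\]
The open wires are consequently dominated by independent percolation with parameter $q$. The hypothesis says precisely that $(D-1)q<1$, so comparison with a subcritical branching process gives cluster sizes an exponential tail. In a circuit of $S$ gates, all open clusters have $O(\log(S/\gamma))$ gates, except with conditional probability $\gamma$.

If $p_0\le1/2$, then $(p_0,\dots,p_3)$ is a mixture of permutations of $(\frac12,\frac12,0,0)$. Each of these is a Pauli measurement followed by a Pauli operator, so every wire may be taken closed.

Let a {\it history} list the open wires, the operation and outcome on each closed wire, and a valid record for each gate. Its weight is non-negative and is a product over the open clusters. Give weight zero to histories with a cluster above the size bound. All weights can then be computed in time polynomial in the circuit's description and in $1/\gamma$, and the conditioned distribution has changed by at most $\gamma$. A distribution with efficiently computable non-negative weights can be sampled approximately with an NP oracle \cite{JVV}. This proves Theorem~\ref{full}(b).

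\subsection{The cases that remain}

Theorem~\ref{search} does not cover the critical value $(D-1)\lambda=1$. For $D=3$ and $D=4$ it places the threshold only between $\lambda=1/4$ and $\lambda=1/(D-1)$, because Lemma~\ref{cap} is proved for $\ell\le1/4$. Theorem~\ref{full} fixes the order of the term in $1/D$, but not its coefficient.

\begin{thebibliography}{99}
\small

\bibitem{Shiekh1} A.Y. Shiekh, {\it The role of Quantum Interference in Quantum Computing}, arXiv:cs/0507003.

\bibitem{Long} G.L. Long, {\it The General Quantum Interference Principle and the Duality Computer}, arXiv:quant-ph/0512120.

\bibitem{Shiekh2} A.Y. Shiekh, {\it The Quantum Interference Computer: error correction}, arXiv preprint, November 2006.

\bibitem{Aaronson} S. Aaronson, {\it Quantum computing, postselection, and probabilistic polynomial-time}, Proc. R. Soc. A {\bf 461} (2005) 3473.

\bibitem{AS} G. Aubrun and S.J. Szarek, {\it Alice and Bob Meet Banach}, American Mathematical Society (2017).

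\bibitem{KR} C. King and M.B. Ruskai, {\it Minimal entropy of states emerging from noisy quantum channels}, IEEE Trans. Inf. Theory {\bf 47} (2001) 192.

\bibitem{Knill} E. Knill, {\it Fault-tolerant postselected quantum computation: schemes}, arXiv:quant-ph/0402171.

\bibitem{Reichardt} B.W. Reichardt, {\it Error-detection-based quantum fault tolerance against discrete Pauli noise}, arXiv:quant-ph/0612004.

\bibitem{AGP} P. Aliferis, D. Gottesman and J. Preskill, {\it Accuracy threshold for postselected quantum computation}, Quantum Inf. Comput. {\bf 8} (2008) 181.

\bibitem{Fujii} K. Fujii, {\it Noise threshold of quantum supremacy}, arXiv:1610.03632.

\bibitem{FT} K. Fujii and S. Tamate, {\it Computational quantum-classical boundary of noisy commuting quantum circuits}, arXiv:1406.6932.

\bibitem{HWM} D. Harley, F. Witteveen and D. Malz, {\it Computational complexity of injective projected entangled pair states}, arXiv:2509.19963.

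\bibitem{Regts} G. Regts, {\it Zero-free regions of partition functions with applications to algorithms and graph limits}, arXiv:1507.02089.

\bibitem{CLV} Z. Chen, K. Liu and E. Vigoda, {\it Spectral independence via stability and applications to Holant-type problems}, arXiv:2106.03366.

\bibitem{Midha} S. Midha, Y.F. Zhang, D. Malz, D.A. Abanin and S. Gopalakrishnan, {\it Algorithmic locality of quantum tensor network belief propagation}, arXiv:2604.21919.

\bibitem{Nelson} J. Nelson, J. Rajakumar, C. Yin, Y.F. Zhang and M.J. Gullans, {\it A polynomial-time classical sampler for noisy quantum circuits from statistical mechanics}, arXiv:2610.00548.

\bibitem{Weitz} D. Weitz, {\it Counting independent sets up to the tree threshold}, Proc. STOC (2006) 140.

\bibitem{SST} A. Sinclair, P. Srivastava and M. Thurley, {\it Approximation algorithms for two-state anti-ferromagnetic spin systems on bounded degree graphs}, J. Stat. Phys. {\bf 155} (2014) 666.

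\bibitem{SS} A. Sly and N. Sun, {\it The computational hardness of counting in two-spin models on $d$-regular graphs}, Proc. FOCS (2012) 361; arXiv:1203.2602.

\bibitem{GSV} A. Galanis, D. \v Stefankovi\v c and E. Vigoda, {\it Inapproximability of the partition function for the antiferromagnetic Ising and hard-core models}, Combin. Probab. Comput. {\bf 25} (2016) 500.

\bibitem{Birkhoff} G. Birkhoff, {\it Extensions of Jentzsch's theorem}, Trans. Amer. Math. Soc. {\bf 85} (1957) 219.

\bibitem{Hopf} E. Hopf, {\it An inequality for positive linear integral operators}, J. Math. Mech. {\bf 12} (1963) 683.

\bibitem{RKW} D. Reeb, M.J. Kastoryano and M.M. Wolf, {\it Hilbert's projective metric in quantum information theory}, arXiv:1102.5170.

\bibitem{ALO} N. Anari, K. Liu and S. Oveis Gharan, {\it Spectral independence in high-dimensional expanders and applications to the hardcore model}, Proc. FOCS (2020).

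\bibitem{FGYZ} W. Feng, H. Guo, Y. Yin and C. Zhang, {\it Rapid mixing from spectral independence beyond the Boolean domain}, arXiv:2007.08091.

\bibitem{Bennett} C.H. Bennett, G. Brassard, S. Popescu, B. Schumacher, J.A. Smolin and W.K. Wootters, {\it Purification of noisy entanglement and faithful teleportation via noisy channels}, Phys. Rev. Lett. {\bf 76} (1996) 722.

\bibitem{ABKL} A. Ashikhmin, A. Barg, E. Knill and S. Litsyn, {\it Quantum error detection II: bounds}, IEEE Trans. Inf. Theory {\bf 46} (2000) 789.

\bibitem{Schuch} N. Schuch, M.M. Wolf, F. Verstraete and J.I. Cirac, {\it The computational complexity of PEPS}, arXiv:quant-ph/0611050.

\bibitem{AB} D. Aharonov and M. Ben-Or, {\it Polynomial simulations of decohered quantum computers}, Proc. FOCS (1996) 46.

\bibitem{HN} A.W. Harrow and M.A. Nielsen, {\it Robustness of quantum gates in the presence of noise}, Phys. Rev. A {\bf 68} (2003) 012308.

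\bibitem{JVV} M.R. Jerrum, L.G. Valiant and V.V. Vazirani, {\it Random generation of combinatorial structures from a uniform distribution}, Theoret. Comput. Sci. {\bf 43} (1986) 169.

\end{thebibliography}

\end{document}
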